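\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}

\title{Boundary higher integrability for very weak solutions of quasilinear parabolic systems: the optimal condition on the domain}
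\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bounded open sets $\Om\subset\R^n$ on which very weak solutions of
$$u_t-\dv\A(x,t,\nabla u)=0,$$
with $p$-growth and zero lateral boundary values, are weak solutions. Adimurthi and Byun proved this property for $p>\frac{2n}{n+2}$ when $\Om^c$ is uniformly $p$-thick. We prove it for all $p>1$, assuming only that a torsion function decays at a H\"older rate, along some sequence of radii, at each boundary point outside a set of Hausdorff dimension less than $n-p$. \emph{This condition is necessary and sufficient for the property to hold with a gain of integrability that is locally uniform in $p$.} For a given $\Om$ it is also necessary and sufficient at each single $p$, with at most countably many exceptions. An example shows that exceptions occur.
\end{abstract}

\section{Introduction}

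Let $\Om\subset\R^n$, $n\ge2$, be a bounded open set. We are concerned with solutions $u:\Om_T\to\R^N$ of
\begin{equation}\label{main}
\begin{cases}
u_t-\dv\A(x,t,\nabla u)=0&\text{in }\Om_T:=\Om\times(-T,T),\\
u=0&\text{on }\partial\Om\times(-T,T),
\end{cases}
\end{equation}
where $\A$ has the growth and coercivity \eqref{structure} of the $p$-Laplacian and is only measurable in $(x,t)$. The system makes sense for $u\in L^2(\Om_T)\cap L^q(-T,T;W_0^{1,q}(\Om))$ with $q$ somewhat smaller than $p$. The question is whether such a \emph{very weak solution of class $q$} must have finite $p$-energy.

For $p>\frac{2n}{n+2}$ and $q$ close to $p$, Kinnunen and Lewis \cite{KL} gave a positive answer in the interior. Adimurthi and Byun \cite{AB} reached the lateral boundary when $\Om^c$ is uniformly $p$-thick. This hypothesis had been used for weak solutions in \cite{KK,Par1,Par2} and for elliptic very weak solutions in \cite{AP}. The boundary theory was then extended to variable exponents \cite{ABO} and to nonzero data and the initial boundary \cite{ABK}. To our knowledge, the existing parabolic results at the lateral boundary all assume a density condition at every boundary point and every small scale. In the interior, Kim and Kinnunen \cite{KiKi} recently showed that the $L^2$ assumption in \cite{KL} is redundant. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} treated weak solutions for $p\le\frac{2n}{n+2}$ under additional integrability of $u$. In the negative direction, Haj\l asz \cite{Ha1} found a planar domain with a nonzero harmonic function in $W^{1,q}_0$ for all $q<\frac43$.

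We show that uniform thickness is far from necessary, and we find the condition that replaces it. For $s>1$ let $G_s\in W_0^{1,s}(\Om)$ be the torsion function, that is, the solution of $-\Delta_sG_s=1$ in $\Om$, extended by zero. For $0<\ve<1$ put
\[
E_{s,\ve}:=\Big\{x\in\partial\Om:\ \liminf_{r\to0}\,r^{-\ve}\sup_{B_r(x)}G_s>0\Big\}.
\]
Write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. The condition is
\begin{equation}\label{D}
\dim E_{s,\ve}<n-p-\ve\qquad\text{for some }s\in(1,p)\text{ and }\ve\in(0,1).\tag{$\mathrm D_p$}
\end{equation}
Since $E_{s,\ve}$ shrinks as $\ve$ decreases, it is equivalent to ask that $\dim E_{s,\ve}<n-p$ for some $s<p$ and $\ve>0$.

\begin{theorem}\label{thm1}
Let $1<p<\infty$, and let $\Om$ satisfy \eqref{D} with parameters $s,\ve$. There exists $\beta_0=\beta_0(n,N,p,s,\ve,\Lambda_0,\Lambda_1)>0$ such that every very weak solution of \eqref{main} of class $p-\beta$, $0<\beta\le\beta_0$, belongs to
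\[
L^p_{\rm loc}(-T,T;W^{1,p}_0(\Om))\cap L^\infty_{\rm loc}(-T,T;L^2(\Om)).
\]
For every $\zeta\in C_c^\infty(\R^n\times(-T,T))$ with $0\le\zeta\le1$,
\begin{equation}\label{est}
\sup_t\int_\Om|u|^2\zeta^p\,dx+\iint_{\Om_T}|\nabla u|^p\zeta^p\,dz\le C\iint_{\Om_T}\big(|u|^p|\nabla\zeta|^p+|u|^2|\zeta_t|+\theta^p\zeta^p\big)\,dz,
\end{equation}
where $\theta$ is from \eqref{structure} and $C=C(p,\Lambda_0,\Lambda_1)$. With the other parameters fixed, $\beta_0$ is locally bounded away from zero as a function of $p>s$.
\end{theorem}

When the decay fails on a large set, there is a counterexample that is scalar, stationary and solves the model equation.

\begin{theorem}\label{thm2}
Let $1<q<p\le n$. There exists $\ve=\ve(n,p,q)\in(0,1)$, locally bounded away from zero as a function of $p\in(q,n]$, with the following property. If $\dim E_{p,\ve}>n-p-\ve$, then there is a nonnegative $p$-harmonic function $u\in W_0^{1,q}(\Om)\cap L^2(\Om)$ with $\nabla u\notin L^p(\Om)$.
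\end{theorem}

Together these give a characterization.

\begin{theorem}\label{thm3}
For a bounded open set $\Om$ and $1<p<\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Om$ satisfies \eqref{D}.
\item Given $N,\Lambda_0,\Lambda_1$, the following holds for all small $\beta>0$. If \eqref{structure} is satisfied with an exponent $\tilde p\in(p-\beta,p+\beta)$ in place of $p$, then every very weak solution of class $p-\beta$ is a weak solution.
\item There are $q\in(1,p)$ and a strictly increasing sequence $p_k\to p$ such that, for every $k$, the space $W_0^{1,q}(\Om)\cap L^2(\Om)$ contains no nonzero $p_k$-harmonic function.
\end{enumerate}
For all $p$ outside an at most countable subset of $(1,n]$, which depends only on $\Om$, they are also equivalent to each of the following.
\begin{enumerate}[(a),resume]
\item Given $N,\Lambda_0,\Lambda_1$, for all small $\beta>0$ every very weak solution of class $p-\beta$ of \eqref{main}, under \eqref{structure}, is a weak solution.
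\item For some $q\in(1,p)$, the space $W_0^{1,q}(\Om)\cap L^2(\Om)$ contains no nonzero $p$-harmonic function.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Theta_s(x,r):=r^{s-n}\cp_s(\overline{B_r(x)}\setminus\Om,B_{2r}(x))$. By Lemma \ref{wiener}, \eqref{D} holds if there are $s\in(1,p)$ and $b>0$ such that
\begin{equation}\label{mean}
\limsup_{m\to\infty}\frac1m\sum_{j=1}^m\Theta_s(x,2^{-j})\ge b
\end{equation}
for all $x\in\partial\Om$ outside a set of dimension less than $n-p$. The thick scales may depend on $x$ and may be separated by arbitrarily long gaps. Nothing is assumed at the exceptional points.

A uniformly $p$-thick set is uniformly $s$-thick for some $s<p$ \cite{Le1}. Thus Theorem \ref{thm1} contains the passage from $p-\beta$ to $p$ proved in \cite{AB}. The further passage to $p+\beta$ is quoted in \cite{AB} from the results of \cite{Par1,Par2} on weak solutions. Under \eqref{D} alone the exponent $p$ cannot be exceeded; see Example \ref{ex1}. The conclusion is local in time because no initial datum is prescribed.
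\end{remark}

\begin{remark}
The countable set in Theorem \ref{thm3} cannot be omitted: in Example \ref{ex2}, (d) holds and (a) fails. We do not have a criterion for (d) at these exceptional exponents.
\end{remark}

The plan is as follows. Section \ref{s2} contains the assumptions and some lemmas. In Section \ref{s3} we build cut-off functions which replace the boundary Lipschitz truncation of \cite{AB}. They rest on the idea, due to Agmon \cite{Ag}, that a weight can be absorbed in the energy estimate if its logarithmic gradient is a small multiple of a Hardy weight. Section \ref{s4} gives the Caccioppoli inequality. In Section \ref{s5} we construct approximations of a solution with infinite energy, using obstacle problems and a fixed point argument. Section \ref{s6} contains the proofs of the theorems and the examples.

\section{Preliminaries}\label{s2}

\subsection{Assumptions on the nonlinear structure}

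The map $\A:\Om_T\times\R^{Nn}\to\R^{Nn}$ is a Carath\'eodory function with
\begin{equation}\label{structure}
\langle\A(z,\xi),\xi\rangle\ge\Lambda_0|\xi|^p-\theta(z)^p,\qquad|\A(z,\xi)|\le\Lambda_1|\xi|^{p-1}+\theta(z)^{p-1},
\end{equation}
where $z=(x,t)$, $\Lambda_0,\Lambda_1>0$ and $0\le\theta\in L^p(\Om_T)$.

\begin{definition}
Let $\max\{1,p-1\}<q\le p$. A \emph{very weak solution of class $q$} is a distributional solution of \eqref{main} in $L^2(\Om_T)\cap L^q(-T,T;W^{1,q}_0(\Om))$. It is a \emph{weak solution} if it also belongs to $L^p_{\rm loc}(-T,T;W^{1,p}_0(\Om))$.
\end{definition}

\subsection{Notations}

After a translation and the scaling $u\mapsto R^{-1}u(Rx,R^2t)$, we assume that $\Om\subset B_1$. Functions in $W^{1,q}_0(\Om)$ are extended by zero, and suprema of measurable functions are essential suprema. We write $p'=p/(p-1)$ and $\D=\{2^{-j}:j\ge0\}$. Given sets $\T_r\subset\R^n$, $r\in\D$, we put
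\begin{equation}\label{psi}
\psi_r:=\min\big\{1,(2-\dist(\cdot,\T_r)/r)_+\big\},
\end{equation}
with $\psi_r=0$ if $\T_r=\emptyset$. The Hardy--Littlewood maximal operator on $\R^n$ is $M$. The uncentred maximal operator on $\R^{n+1}$ over all open cylinders $B\times I$ is $\M$. Both are bounded on $L^r$ for $r>1$.

\subsection{Capacity and the torsion function}

We use the basic theory of $p$-supersolutions and obstacle problems from \cite{HKM}. In particular, $G_s$ is continuous in $\Om$ and $0<G_s\le1$ there. The zero extension of a nonnegative subsolution with zero boundary values is a subsolution. Hence, for $r\le1$ and all $x$,
\begin{equation}\label{sup}
\sup_{B_{r/2}(x)}G_s\le C_1\Big(\fint_{B_r(x)}G_s+r\Big),\qquad C_1=C_1(n,s).
\end{equation}
We also need three classical estimates. The first is Maz'ya's inequality \cite[Section 10.1.2]{Maz}:
\begin{equation}\label{mazya}
\Theta_s(x,r)\fint_{B_{2r}(x)}|v|^s\le Cr^s\fint_{B_{2r}(x)}|\nabla v|^s,\qquad v\in W_0^{1,s}(\Om).
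\end{equation}
The second is the boundary estimate of Maz'ya and Gariepy--Ziemer \cite{GZ}. For $1<s\le n$, $x\in\partial\Om$ and small $r$,
\begin{equation}\label{GZ}
\sup_{B_r(x)}G_s\le\big(1-c\,\Theta_s(x,r)^{1/(s-1)}\big)\sup_{B_{4r}(x)}G_s+Cr .
\end{equation}
The third follows from the lower potential estimate of Kilpel\"ainen and Mal\'y \cite{KM}. If $1<p\le n$, $P\ge0$ is continuous and $-\Delta_pP=\mu\ge0$ in $B_{6r}(x)$, then
\begin{equation}\label{KM}
P(x)\ge c\big(r^{p-n}\mu(B_r(x))\big)^{1/(p-1)}.
\end{equation}
The constants depend only on $n$ and the exponent.

\begin{lemma}\label{wiener}
For $s>1$ and $b>0$ there is $\ve=\ve(n,s,b)>0$ such that no point satisfying \eqref{mean} belongs to $E_{s,\ve}$. If $p>n$, every $\Om$ satisfies \eqref{D}.
\end{lemma}

\begin{proof}
If $s>n$, Morrey's inequality gives $E_{s,\ve}=\emptyset$ for $\ve<1-n/s$. This also proves the last assertion.

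Let $s\le n$, let $x\in E_{s,\ve}$ satisfy \eqref{mean}, and put $M_j=\sup_{B_{2^{-j}}(x)}G_s$. Since $\Theta_s\le C(n,s)$, for infinitely many $m$ at least $cbm$ indices $j\le m$ have $\Theta_s(x,2^{-j})\ge b/2$. As $2^{-j}=o(M_j)$, \eqref{GZ} gives $M_j\le(1-c')M_{j-2}$ for all large such $j$. So $M_m\le C2^{-c''m}$ infinitely often, with $c''=c''(n,s,b)>0$. This forces $\ve\ge c''$.
\end{proof}

\subsection{Two lemmas on thick and thin balls}

The first lemma is a variant of the pointwise Hardy inequality of \cite{Ha2,KiMa}.

\begin{lemma}\label{hardy}
Let $1\le s<q$, $1\le l\le16$ and $v\in W^{1,q}(\R^n)$. Suppose that
\[
\fint_{B_{lr}(x)}|v|\le C_0\,r\Big(\fint_{B_{lr}(x)}|\nabla v|^s\Big)^{1/s}\qquad\text{for all }r\in\D,\ x\in\T_r .
\]
Then $\big\|v\sum_{r\in\D}r^{-1}\chi_{\{\dist(\cdot,\T_r)\le2r\}}\big\|_q\le C(n,s,q,C_0)\|\nabla v\|_q$.
\end{lemma}

\begin{proof}
Let $y$ be a Lebesgue point of $v$ with $\dist(y,\T_r)\le2r$. Choose $x\in\T_r$ with $B_{lr}(x)\subset B_{20r}(y)$. By Poincar\'e's inequality,
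\[
|v(y)|\le\fint_{B_{lr}(x)}|v|+CrM|\nabla v|(y)\le Cr\,M(|\nabla v|^s)(y)^{1/s}.
\]
A sum of distinct numbers $r^{-1}$, $r\in\D$, is at most twice their supremum. The maximal theorem finishes the proof.
\end{proof}

\begin{lemma}\label{harnack}
There is $c_0=c_0(n,s)\in(0,\frac12]$, and for every $\nu>0$ there is $\delta=\delta(n,s,\nu)>0$, such that the following holds. If $\Theta_s(x,8r)<\delta$, $B=B_{4r}(x)$ and $a>0$, then
\[
|\{G_s\ge a\}\cap B|\ge8^{-n-1}|B|\quad\Longrightarrow\quad|\{G_s<c_0a\}\cap B|\le\nu|B| .
\]
\end{lemma}

\begin{proof}
An $s$-supersolution $v$ satisfies
\begin{equation}\label{DG}
\|\nabla((l-v)_+\xi)\|_s\le C(s)\|(l-v)_+\nabla\xi\|_s,\qquad0\le l\le1,
\end{equation}
for all nonnegative test functions $\xi$. By De Giorgi's lemma (see \cite{DT}), there is $c_0=c_0(n,s)$ with this property: if $0\le v\le1$ satisfies \eqref{DG} in $B_8$ and $|\{v=1\}\cap B_4|\ge8^{-n-1}|B_4|$, then $v\ge2c_0$ in $B_4$.

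Suppose that the lemma fails with this $c_0$ for some $\nu$. Rescaling the functions $\min\{G_s/a,1\}$, we get open sets $\Om_k$ and functions $0\le v_k\le1$, which are supersolutions in $\Om_k$, with
\[
|\{v_k=1\}\cap B_4|\ge8^{-n-1}|B_4|,\qquad|\{v_k<c_0\}\cap B_4|>\nu|B_4|.
\]
We also get $\varphi_k\in C_c^\infty(B_{16};[0,1])$, equal to $1$ near $\overline{B_8}\setminus\Om_k$, with $\varphi_k\to0$ in $W^{1,s}$. For $0\le\xi\in C_c^\infty(B_8)$, apply \eqref{DG} to $v_k$ and $\xi(1-\varphi_k)$. The case $l=1$ and Rellich's theorem give a subsequence with $v_k\to v$ a.e.\ in $B_8$. By lower semicontinuity, $v$ satisfies \eqref{DG} in $B_8$. Moreover $|\{v=1\}\cap B_4|\ge8^{-n-1}|B_4|$ and $|\{v\le c_0\}\cap B_4|\ge\nu|B_4|$. This contradicts the choice of $c_0$.
\end{proof}

\section{Construction of test function}\label{s3}

The test function will be $u$ times a power of the following cut-off functions.

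\begin{proposition}\label{cutoff}
Assume \eqref{D}. There is $C_*=C_*(n,p,s,\ve)$, and for every $\tau\in(0,1)$ there is $\sigma=\sigma(n,p,s,\ve,\tau)\in(0,\frac\tau{16}]$, with the following property. There are Lipschitz functions $0\le\Phi_k\le1$ with compact support in $\Om$, and measurable $H_k,W_k\ge0$, such that $\Phi_k\to1$ a.e.\ in $\Om$ and
\begin{enumerate}[(i)]
\item $|\nabla\Phi_k|\le\tau H_k\Phi_k+W_k^{1-\sigma}$;
\item $\|vH_k\|_p\le C_*\|\nabla v\|_p$ for $v\in W_0^{1,p}(\Om)$;
\item for each $q\in(s,p]$ there are $\delta_k\to0$ with $\|vW_k\|_q\le\delta_k\|\nabla v\|_q$ for $v\in W_0^{1,q}(\Om)$.
\end{enumerate}
\end{proposition}

We first fix the constants. With $c_0$ from Lemma \ref{harnack}, choose an integer $k_0=k_0(n,s,\ve)\ge1$ and then $\sigma>0$ so that
\begin{equation}\label{constants}
\frac2{k_0}\log_2\frac1{c_0}\le\frac\ve2,\qquad\frac{120\sigma}\tau\log_2\frac1{c_0}\le\frac\ve2,\qquad\sigma\le\frac{\tau\ve}{2p}.
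\end{equation}
Let $\delta$ correspond to $\nu=2^{-n(k_0+2)-1}$ in Lemma \ref{harnack}. It does not depend on $\tau$. With the notation \eqref{psi}, put
\[
\T_r:=\{x:\Theta_s(x,8r)\ge\delta\},\qquad H:=1+\sum_{r\in\D}\frac{\psi_r}r .
\]
Points of $\T_r$ lie within $8r$ of $\Om^c$. So the sum is locally finite in $\Om$, and $H$ is continuous there. By \eqref{mazya}, Lemma \ref{hardy} and Poincar\'e's inequality,
\begin{equation}\label{H}
\|vH\|_q\le C(n,s,q,\ve)\|\nabla v\|_q,\qquad v\in W_0^{1,q}(\Om),\ q>s .
\end{equation}

\subsection{Cutting off the boundary outside $E_{s,\ve}$}

Fix a nonempty compact set $\Om'\subset\Om$ and $\varkappa\in(0,1)$. A \emph{path to $y$} is a $1$-Lipschitz map $\gamma:[-\ell,0]\to\Om$, $\ell\ge0$, with $\gamma(-\ell)\in\Om'$ and $\gamma(0)=y$. For such a path put
\[
h=H\circ\gamma,\qquad K(t)=\int_{-\ell}^th,\qquad f_\gamma(t)=e^{-\tau K(t)}\Big(1-\varkappa\int_{-\ell}^te^{\tau K}h^{1-\sigma}\Big).
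\]
Thus $f_\gamma'=-\tau hf_\gamma-\varkappa h^{1-\sigma}$ and $f_\gamma(-\ell)=1$. Let $\phi(y)$ be the supremum of $f_\gamma(0)_+$ over all paths to $y$, and $\phi(y)=0$ if there is none. The next lemma does not use \eqref{D}.

\begin{lemma}\label{first}
The function $\phi$ is locally Lipschitz in $\Om$, $0\le\phi\le1$, $\phi=1$ on $\Om'$, and
\begin{equation}\label{gradphi}
|\nabla\phi|\le\tau H\phi+\varkappa H^{1-\sigma}.
\end{equation}
Moreover, $Z:=\overline{\{\phi>0\}}\cap\partial\Om$ is contained in $E_{s,\ve}$.
\end{lemma}

\begin{proof}
Appending a segment $[y,y']\subset\Om$ to the paths to $y$ gives
\[
\phi(y')\ge\phi(y)-|y-y'|\max_{[y,y']}\big(\tau H\phi(y)+\varkappa H^{1-\sigma}\big).
\]
The first assertions follow. For the last one it suffices to prove that
\begin{equation}\label{goal}
\sup_{B_{2^{1-m}}(y)}G_s\ge c\,2^{-\ve m}\qquad\text{whenever }\phi(y)>0\text{ and }m\ge m_0 .
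\end{equation}
Here and in the rest of this proof, $c$, $C$ and $m_0$ are independent of $y$ and $m$.

Choose a path to $y$ with $f_\gamma(0)>0$. Then
\begin{equation}\label{budget}
\int_{-\ell}^0e^{\tau K}h^{1-\sigma}<\frac1\varkappa,\qquad\text{and in particular }\ell<\frac1\varkappa.
\end{equation}
Fix $r_*\in\D$ with $2r_*<\dist(\Om',\Om^c)$ and $H<1/r_*$ on $\Om'$. Extend $\gamma$ as a constant to $[-\ell',0]$, where $\ell'\in[\ell+r_*,\ell+2r_*]$ is a multiple of $r_*$.

Consider the closed dyadic intervals $J\subset[-\ell',0]$ with $|J|\le r_*$. Call $J$ \emph{heavy} if $h\ge1/|J|$ on $J$, and \emph{light} otherwise. Every light interval has a light child. Heavy intervals lie in $[-\ell,0]$. So the leftmost interval $J_0$ of length $r_*$ and all its descendants are light.

\emph{Step 1: there are few heavy intervals.} Let $\mathcal J$ be the family of heavy intervals of length at least $4^{-m}$. If $J\in\mathcal J$ has midpoint $t_J$, then \eqref{budget}, restricted to the right half of $J$, gives $e^{\tau K(t_J)}|J|^\sigma\le2/\varkappa$. Hence $K(t_J)\le2m\sigma/\tau+C$. For a.e.\ $t$, the sum of $1/|J|$ over the heavy intervals containing $t$ is at most $2h(t)$. Integrate this up to the largest of the midpoints. That range contains the left half of every $J\in\mathcal J$, so
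\begin{equation}\label{heavy}
\#\mathcal J\le4\max_{J\in\mathcal J}K(t_J)\le8m\sigma/\tau+C .
\end{equation}
For $m\ge m_0$ we have $2^{-m}<r_*$ and $\#\mathcal J\le m$. Thus there is a dyadic $\varrho\in[4^{-m},2^{-m}]$ such that all intervals of length $\varrho$ are light. From now on we only use intervals with $\varrho\le|J|\le r_*$.

\emph{Step 2: a chain of light intervals.} Write $J^-$ for the left neighbour of $J$ of the same length, and $\hat J$ for the parent of $J$. Let $\mathcal P$ consist of the light intervals $J$ such that either $|J|=r_*$, or one of $J^-$, $\hat J$, $(\hat J)^-$ is heavy. Then
\begin{equation}\label{P}
\#\mathcal P\le5\,\#\mathcal J+C .
\end{equation}
We allow two kinds of moves between light intervals. A \emph{descent} goes from an interval to one of its children. A \emph{special move} goes to some $J\in\mathcal P$, either from $J^-$ or from a child of $J$. We claim that every light interval can be reached from $J_0$.

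For $|I|=\varrho$, let the \emph{column} of $I$ be the maximal chain $I=I_0\subset I_1\subset\dots\subset I_l$ of light intervals with $I_{i+1}=\hat I_i$. Every light interval lies in the column of one of its subintervals of length $\varrho$. We show by induction on $I$, from left to right, that the whole column of $I$ can be reached. This is clear if $I\subset J_0$.

Otherwise let $i\le l$ be the largest index for which $I_i^-$ is light. It exists because $I_0^-$ is light. The interval $I_i^-$ lies in an earlier column, so it can be reached. The intervals $I_{i+1},\dots,I_l$ have heavy left neighbours, so they belong to $\mathcal P$. Also $I_i\in\mathcal P$: if $i<l$ then $I_{i+1}^-$ is heavy, and if $i=l$ we use the maximality of the column. Special moves therefore lead from $I_i^-$ to $I_l$, and descents lead from $I_l$ to the rest of the column. This proves the claim.

Now take a sequence of moves from $J_0$ to $I_*=[-\varrho,0]$ which visits no interval twice. It has at most $\#\mathcal P$ special moves. Hence it has at most $2m+\#\mathcal P$ descents, and these form at most $\#\mathcal P+1$ uninterrupted runs.

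\emph{Step 3: propagation of positivity.} For each light $J$ choose $x_J\in\gamma(J)$ with $H(x_J)<1/|J|$, and put $B_J=B_{|J|}(x_J)$. Then $x_J\notin\T_{|J|}$, so Lemma \ref{harnack} applies in $4B_J$. Let $a(J)$ be the largest number such that $G_s\ge a(J)$ on at least half of $B_J$. For light $J$ and $J'$, that lemma gives
\begin{align*}
a(J)&\ge c_0\,a(J')&&\text{if $J'=J^-$ or $J'$ is a child of $J$},\\
a(J')&\ge c_0\,a(J)&&\text{if $J'\subset J$ and $|J'|\ge2^{-k_0}|J|$}.
\end{align*}
Indeed, $B_{J'}\subset4B_J$ in both cases, and $\nu|4B_J|$ is half the volume of a ball of radius $2^{-k_0}|J|$.

Thus a special move costs one factor $c_0$, and a run of $k$ descents costs at most $1+k/k_0$ such factors. By \eqref{heavy} and \eqref{P}, the total number of factors is at most
\[
3\,\#\mathcal P+1+\frac{2m}{k_0}\le\Big(\frac{120\sigma}\tau+\frac2{k_0}\Big)m+C .
\]
The ball $B_{J_0}$ lies in a fixed compact subset of $\Om$, so $a(J_0)\ge c$. Now \eqref{constants} gives $a(I_*)\ge c2^{-\ve m}$. Since $B_{I_*}\subset B_{2^{1-m}}(y)$, this proves \eqref{goal}.
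\end{proof}

\subsection{Cutting off a set of small dimension}

\begin{lemma}\label{second}
Let $Z\subset\overline{B_1}$ be compact with $\dim Z<n-p-\ve$, and let $\varkappa\in(0,1)$. There are a Lipschitz function $0\le\tilde\phi\le1$ on $B_2$, vanishing near $Z$, and $\tilde H,\tilde W\ge0$ such that
\[
|\nabla\tilde\phi|\le\tau\tilde H\tilde\phi+\tilde W^{1-\sigma},\qquad\|v\tilde H\|_p\le p'\|\nabla v\|_p,\qquad\|v\tilde W\|_q\le o(1)\|\nabla v\|_q
\]
for $v\in C_c^\infty(B_1)$ and $1<q\le p$. Here $o(1)\to0$ and $\tilde\phi\to1$ in measure as $\varkappa\to0$, uniformly in $Z$.
\end{lemma}

\begin{proof}
If $Z=\emptyset$, take $\tilde\phi=1$ and $\tilde H=\tilde W=0$. Otherwise $d:=n-p-\ve>0$. Cover $Z$ by finitely many closed dyadic cubes $Q$ which meet $Z$ and whose sides satisfy $\sum\ell(Q)^d\le\varkappa$. We may assume that
\begin{equation}\label{packing}
\sum_{Q\subset Q'}\ell(Q)^d\le\ell(Q')^d\qquad\text{for every dyadic cube }Q'.
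\end{equation}
Indeed, if $Q'$ violates this, replace the cubes inside it by $Q'$. This lowers both the sum and the number of cubes, so the process stops. Let $A_j$ be the union of the cubes $3Q$ with $\ell(Q)=2^{-j}$. It is empty unless $2^{-jd}\le\varkappa$.

Put $\mu=\sum\ell(Q)^{-p-\ve}\chi_Q$, so that $\int\mu\le\varkappa$. Let $P\in W_0^{1,p}(B_*)$ solve $-\Delta_pP=\mu$ in $B_*=B_{30n}$. Then $P\ge0$, and $P$ is locally Lipschitz because $\mu$ is bounded. By \eqref{KM}, $P\ge c\,2^{j\ve/(p-1)}$ on $A_j$.

Let $\tilde H=|\nabla P|/(1+P)$. Testing with $|v|^p(1+P)^{1-p}$ gives $\|v\tilde H\|_p\le p'\|\nabla v\|_p$. Testing with $1-(1+P)^{1-p}$ gives $\int|\nabla\log(1+P)|^p\le\varkappa/(p-1)$.

Choose $0\le\eta_Q\le1$ with $\eta_Q=0$ on $2Q$, $\eta_Q=1$ off $3Q$ and $|\nabla\eta_Q|\le C/\ell(Q)$. Set
\[
\tilde\phi=(1+P)^{-\tau}\min_Q\eta_Q .
\]
Since $\sum|3Q|\le C\varkappa$, we have $\tilde\phi\to1$ in measure. By the last condition in \eqref{constants},
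\[
|\nabla\tilde\phi|\le\tau\tilde H\tilde\phi+C\sup_j2^{j(1-2\sigma)}\chi_{A_j}\le\tau\tilde H\tilde\phi+\tilde W^{1-\sigma},\qquad\tilde W:=C'\sum_j2^{j(1-\sigma)}\chi_{A_j}.
\]

It remains to estimate $\tilde W$. By \eqref{packing}, every ball of radius $r$ satisfies
\[
|A_j\cap B_r|\le Cr^n\min\{1,(2^jr)^{-p-\ve}\}.
\]
We have $|v(x)|\le C\sum_{i\in\mathbb Z}2^i\fint_{B_{2^i}(x)}|\nabla v|$. The inequalities of Minkowski and Jensen, and Fubini's theorem, give
\[
\|v\|_{L^q(A_j)}\le C\sum_{i\in\mathbb Z}2^i\min\{1,2^{-(i+j)(p+\ve)/q}\}\,\|\nabla v\|_q\le C2^{-j}\|\nabla v\|_q .
\]
Summing over $j$ yields $\|v\tilde W\|_q\le C\varkappa^{\sigma/d}\|\nabla v\|_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
Let $\Om'$ run through an exhaustion of $\Om$ and let $\varkappa\to0$. Take $\phi$ and $Z$ from Lemma \ref{first}. By \eqref{D}, Lemma \ref{second} applies to $Z$. The product $\Phi_k=\phi\tilde\phi$ is Lipschitz and has compact support in $\Om$. It satisfies (i) with $H_k=H+\tilde H$ and $W_k=4(\varkappa H+\tilde W)$. Properties (ii) and (iii) follow from \eqref{H} and Lemma \ref{second}. A subsequence tends to $1$ a.e.
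\end{proof}

\section{Caccioppoli inequality}\label{s4}

\subsection{Finite energy in the interior}

We need the interior theorem of \cite{KL} for all $p>1$ and with constants locally uniform in $p$, so we include a proof. It follows the Lipschitz truncation method of \cite{Le2,KL,DRW}. The term $f$ below is estimated jointly with $v$, which avoids any restriction on $p$.

\begin{lemma}\label{trunc}
Let $v,\nabla v,F,f\in L^1(\R^{n+1})$ have compact support and satisfy $v_t=\dv F+f$. Let $\la>0$, and let $O$ be an open set of finite measure outside which
\[
\M|\nabla v|\le\la,\qquad\M|F|\le\la^{p-1},\qquad\M|f|\,\M|v|\le\la^p .
\]
Then $\iint_{O^c}(\langle F,\nabla v\rangle-f\cdot v)\le C(n,N,p)\la^p|O|$.
\end{lemma}

\begin{proof}
The average of a mollified nonnegative function over a cylinder is at most $C(n)$ times the average of the function over a larger cylinder. So mollification preserves the hypotheses, with $C\la$ in place of $\la$. By bounded convergence on $O^c$, we may assume that $v,F,f$ are smooth.

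Take a Whitney covering of $O$ by cylinders $Q_i\subset O$ of radius $r_i$ and height $2\la^{2-p}r_i^2$; see \cite[Lemma 3.1]{DRW}. They have bounded overlap, and cylinders that intersect have comparable radii. A fixed dilate $Q_k^*$ of $Q_k$ meets $O^c$ and contains every $Q_i$ that meets $Q_k$. There is a partition of unity $\omega_i\in C_c^\infty(Q_i)$ on $O$ with $r_i|\nabla\omega_i|+\la^{2-p}r_i^2|\partial_t\omega_i|\le C$.

Let $o_k$ be the mean oscillation of $v$ on $Q_k^*$. Poincar\'e's inequality on time slices and the equation, tested with a bump function in $x$, give
\[
o_k\le C\fint_{Q_k^*}\big(r_k|\nabla v|+\la^{2-p}r_k|F|+\la^{2-p}r_k^2|f|\big).
\]
Also $o_k\le2\fint_{Q_k^*}|v|$. Since $\min\{a,b\}\le\sqrt{ab}$,
\begin{equation}\label{osc}
o_k\le Cr_k\la+C\Big(\la^{2-p}r_k^2\fint_{Q_k^*}|f|\fint_{Q_k^*}|v|\Big)^{1/2}\le Cr_k\la .
\end{equation}

Let $v_i$ be the mean of $v$ on $Q_i$, and put $w=v-\sum\omega_i(v-v_i)$. As $v$ is smooth and the radii are bounded, $|v-v_i|/r_i$ is bounded on $Q_i$, uniformly in $i$. This justifies termwise differentiation in $x$ and termwise integration below. Multiply the equation by $w$ and use $\iint v_t\cdot v=0$ to get
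\begin{equation}\label{identity}
\iint(\langle F,\nabla w\rangle-f\cdot w)=\sum_i\iint\omega_i\,v_t\cdot(v-v_i)=-\frac12\iint\sum_i\partial_t\omega_i\,|v-v_i|^2 .
\end{equation}
On $O^c$ we have $w=v$ and $\nabla w=\nabla v$ a.e. On $Q_k$ we have $w=\sum\omega_iv_i$, and $|v_i-v_k|\le Cr_k\la$ for the indices that occur. Hence $|\nabla w|\le C\la$ and $|w|\le C\fint_{Q_k^*}|v|$ there. Since $\sum\partial_t\omega_i=0$ on $Q_k$,
\[
\sum_i\partial_t\omega_i\,|v-v_i|^2=\sum_i\partial_t\omega_i\,(v_k-v_i)\cdot(2v-v_i-v_k).
\]
By \eqref{osc} and the hypotheses, the absolute values of the first and last integrands in \eqref{identity} have integral at most $C\la^p|Q_k|$ over $Q_k$. Sum over $k$.
\end{proof}

\begin{lemma}\label{interior}
Let $1<p<\infty$. There is $\beta_1=\beta_1(n,N,p,\Lambda_0,\Lambda_1)>0$, locally bounded away from zero in $p$, such that every very weak solution of class $q=p-\beta$, $0<\beta\le\beta_1$, satisfies $u,\nabla u\in L^p_{\rm loc}(\Om_T)$.
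\end{lemma}

\begin{proof}
Put $m=\max\{1,p-1\}$ and assume $\beta\le(p-m)/3$. For $\xi\in C_c^\infty(\Om_T;[0,1])$, the function $v=\xi u$ satisfies $v_t=\dv F+f$, where
\[
F=\xi\A(z,\nabla u),\qquad f=\xi_tu-\A(z,\nabla u)\nabla\xi .
\]

\emph{Step 1: $u\in L^p_{\rm loc}$.} For $p\le2$ this is part of the definition. For $p>2$ we have $F,f\in L^{q/(p-1)}$. Given $\la\ge1$, let $v'$ be the mollification of $v$ in $x$ at scale $r=\la^{-1/(n+1)}$. Let $v''$ be the mollification of $v'$ in $t$ at scale $h=\la^{-q}r^{-n}$. Then
\[
\|v-v'\|_q\le Cr,\qquad\|v'-v''\|_{q/(p-1)}\le Ch/r=C\la^{1-q},\qquad\|v''\|_\infty\le C(r^nh)^{-1/q}=C\la .
\]
So $|\{|v|>(C+2)\la\}|\le C\la^{-q(n+2)/(n+1)}+C\la^{-q^2/(p-1)}$. Both decay rates exceed $p$ when $\beta$ is small.

\emph{Step 2: $\nabla u\in L^p_{\rm loc}$.} Fix a cylinder $Q$ with $2Q\Subset\Om_T$, and let $1\le a<a'\le2$. Choose $\xi$ equal to $1$ on $aQ$ and supported in $a'Q$, with $|\nabla\xi|+|\xi_t|\le L:=C_Q/(a'-a)$. Put
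\[
b=\big(\theta+L|u|+(L|u|^2)^{1/p}\big)\chi_{a'Q},\qquad U=|\nabla u|\chi_{a'Q}+b,\qquad g=\M(U^m)^{1/m}.
\]
By Step 1, $\iint b^p\le C_u(a'-a)^{-p}$. We have $|\nabla v|\le U$, $|F|\le CU^{p-1}$ and $|f|\le L|u|\chi_{a'Q}+CLU^{p-1}$. Since $p/2\le m$, we also have $\M(|u|\chi_{a'Q})\le\min\{g/L,(g^p/L)^{1/2}\}$. Hence Lemma \ref{trunc} applies to $O=\{g>\la\}$, with $C\la$ in place of $\la$. By \eqref{structure},
\[
\langle F,\nabla v\rangle-f\cdot v\ge\Lambda_0|\nabla u|^p\chi_{aQ}-Cbg^{p-1}.
\]

For $k>0$ let $\Psi(t)=t^p\min\{1,k/t\}^\beta$. Multiply the conclusion of Lemma \ref{trunc} by $\beta k^\beta\la^{-1-\beta}$ and integrate over $\la>k$. With Young's inequality this gives
\[
\iint_{aQ}|\nabla u|^p\min\{1,k/g\}^\beta\le C\beta\iint\Psi(g)+C_\beta\iint b^p .
\]
Separating the cases $|\nabla u|\ge\beta g$ and $|\nabla u|<\beta g$, we see that
\[
\Psi(|\nabla u|)\le2|\nabla u|^p\min\{1,k/g\}^\beta+\beta\Psi(g).
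\]

Let $m_1=m+(p-m)/3$. The maximal theorem gives $|\{g>2\la\}|\le C\la^{-m_1}\iint_{\{U>\la\}}U^{m_1}$. Also $\int_0^t\Psi'(\la)\la^{-m_1}d\la\le\frac p{q-m_1}\Psi(t)t^{-m_1}$. Hence $\iint\Psi(g)\le C\iint\Psi(U)$, with $C$ independent of $k$ and $\beta$. The finite quantities $I(a)=\iint_{aQ}\Psi(|\nabla u|)$ therefore satisfy
\[
I(a)\le C\beta I(a')+C_{\beta,u}(a'-a)^{-p},\qquad C=C(n,N,p,\Lambda_0,\Lambda_1).
\]
If $C\beta\le\frac12$, the usual iteration lemma \cite[Lemma 6.1]{Giu} bounds $I(1)$ independently of $k$. Let $k\to\infty$. All the restrictions on $\beta$ are locally uniform in $p$.
\end{proof}

\subsection{Caccioppoli inequality up to the boundary}

\begin{lemma}\label{cacc}
There is $\tau=\tau(p,\Lambda_0,\Lambda_1,C_*)\in(0,1)$ with the following property. Suppose that the conclusion of Proposition \ref{cutoff} holds for this $\tau$. Let $u$ be a very weak solution of class $q=p-\beta$, where
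\begin{equation}\label{beta0}
0<\beta\le\beta_0:=\min\{\beta_1,\ \sigma/n,\ (p-s)/2\}.
\end{equation}
Let $\zeta$ be as in Theorem \ref{thm1}, and assume that the integral $R$ on the right of \eqref{est} is finite. Then $u\zeta\in L^p(-T,T;W_0^{1,p}(\Om))$ and \eqref{est} holds.
\end{lemma}

\begin{proof}
Put $\varphi=\Phi_k^2\zeta$. It has compact support in $\Om_T$. By Lemma \ref{interior} we may test the system with $u\varphi^p$, after the usual mollification in time. This gives
\[
\mathcal E_k:=\sup_t\int|u|^2\varphi^p\,dx+\iint|\nabla(u\varphi)|^p\le C\iint\big(|u|^p|\nabla\varphi|^p+|u|^2|\zeta_t|+\theta^p\zeta^p\big)<\infty .
\]
By Proposition \ref{cutoff}(i),
\[
|\nabla\varphi|\le2\tau H_k\varphi+2\Phi_k\zeta W_k^{1-\sigma}+|\nabla\zeta|.
\]
By (ii), applied to $|u|\varphi$ on time slices, the first term contributes at most $C(\tau C_*)^p\mathcal E_k$. Fix $\tau$ so that this is at most $\mathcal E_k/2$.

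For the second term we use
\[
|u|^p\Phi_k^p\zeta^pW_k^{p(1-\sigma)}\le(|u|W_k)^{p(1-\sigma)}\,|u|^{p\sigma-\beta}\,(|u|^2\varphi^p)^{\beta/2}.
\]
Let $\bar q=qn/(n-1)$. Since $\beta\le\sigma/n$,
\[
\frac{p(1-\sigma)}q+\frac{p\sigma-\beta}{\bar q}+\frac\beta2=1-\frac{p\sigma-\beta}{nq}+\frac\beta2\le1 .
\]
On each time slice apply H\"older's inequality, (iii), and the Sobolev inequality $\|u\|_{\bar q}\le C\|\nabla u\|_q$. The powers of $\|\nabla u\|_q$ add up to $p-\beta=q$, so the result is integrable in time. We obtain
\[
\mathcal E_k\le C(p,\Lambda_0,\Lambda_1)R+C\delta_k^{p(1-\sigma)}\mathcal E_k^{\beta/2}\iint_{\Om_T}|\nabla u|^q .
\]
Hence $\limsup\mathcal E_k\le C(p,\Lambda_0,\Lambda_1)R$. Since $u\Phi_k^2\zeta\to u\zeta$ in $L^2$, weak compactness in $L^p(-T,T;W_0^{1,p}(\Om))$ and lower semicontinuity finish the proof.
\end{proof}

\section{Construction of a solution with infinite energy}\label{s5}

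In this section $1<q<p\le n$ and $G=G_p$. The number $\ve=\ve(n,p,q)\le\frac18$ will be fixed in \eqref{eps}. We assume that $\dim E_{p,\ve}>n-p-\ve$.

By \eqref{sup}, $E_{p,\ve}$ is covered by the compact sets
\[
\Big\{x\in\partial\Om:\ \fint_{B_r(x)}G\ge r^\ve/k\text{ for all }r\le1\Big\},\qquad k\in\mathbb N.
\]
Therefore there are a compact set $E\subset\partial\Om$ of zero $p$-capacity, a probability measure $\mu$ on $E$, and $c_E>0$ such that
\begin{equation}\label{E}
\fint_{B_r(x)}G\ge c_Er^\ve\quad(x\in E,\ r\le1),\qquad\mu(B_r(y))\le Cr^{n-p-\ve}\quad(y\in\R^n,\ r\le4).
\end{equation}
Indeed, if $n-p-\ve\le0$, let $E$ be a single point. Otherwise take a compact subset of finite positive $(n-p-\ve)$-dimensional measure and use Frostman's lemma \cite[Theorems 8.8 and 8.13]{Mat}.

From now on, constants $C$ whose dependence is not displayed may depend on $\Om,E,\mu,\ve$. They never depend on the small radius $\varrho\in\D$ introduced below. Put
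\[
\kappa=\frac{p-1}{8p^3},\qquad\la(r)=\Big(\frac2{c_E}\,r^{-2\ve}\Big)^{1/\kappa}.
\]

\subsection{Balanced obstacle problems}

\begin{lemma}\label{fixed}
For each $\varrho\in\D$ there are a nonempty finite set $S\subset E$ and a $p$-supersolution $u\in W_0^{1,p}(\Om)$ with $0\le u\le\la(\varrho)G$ such that, with $w=G^{1-\kappa}u^\kappa$:
\begin{enumerate}[(i)]
\item $u$ is $p$-harmonic in $\Om\cap\{\dist(\cdot,S)>\varrho\}$;
\item $\fint_{B_r(x)}w\le r^{-\ve}$ for all $x\in S$ and all $r\in\D$ with $r\ge\varrho$;
\item for every $x\in E$ there is $r\in\D$ with $\fint_{B_{2r}(x)}w\ge2^{-n}r^{-\ve}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $E$ by balls $B_\varrho(x_i)$ with $x_i\in E$, $1\le i\le m$. For $t\in[0,\la(\varrho)]^m$, let $u_t$ solve the obstacle problem in $W_0^{1,p}(\Om)$ with obstacle $G\max_it_i\chi_{B_\varrho(x_i)}$. It is a supersolution. It is $p$-harmonic away from the closed balls with $t_i>0$, because taking positive parts does not increase the energy.

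The function $u_t$ lies below every supersolution in $W^{1,p}(\Om)$ that lies above the obstacle. Hence $u_t\le\la(\varrho)G$ and $|u_t-u_{t'}|\le\max_i|t_i-t_i'|$. So the functions
\[
F_i(t)=\max_{r\in\D,\ r\ge\varrho}\ r^\ve\fint_{B_r(x_i)}G^{1-\kappa}u_t^\kappa
\]
are continuous. By Brouwer's theorem there is $t$ with
\[
t_i=\min\{\la(\varrho),\ (t_i+1-F_i(t))_+\}\qquad\text{for all }i .
\]
If $t_i=\la(\varrho)$, then \eqref{E} gives $F_i(t)\ge c_E\varrho^{2\ve}\la(\varrho)^\kappa=2$, which contradicts this identity. Therefore $F_i(t)\ge1$ for all $i$, with equality when $t_i>0$. Take $u=u_t$ and $S=\{x_i:t_i>0\}$. The set $S$ is nonempty because $u\not\equiv0$.
\end{proof}

\subsection{Estimates from below and above}

\begin{lemma}\label{lower}
The function $u$ of Lemma \ref{fixed} satisfies $\int_\Om u^{\kappa p}\ge1/C$.
\end{lemma}

\begin{proof}
Let $a=\kappa p=1/(8pp')$. Testing the equation of $G$ with $(G+\delta)^c-\delta^c$ and letting $\delta\to0$ shows that $\int G^{c-1}|\nabla G|^p<\infty$ for every $c>0$. As $ap<1$, it follows that $G^{1-a}$ and $G^{1-\kappa}$ belong to $W_0^{1,p}(\Om)$. For $\delta\in(0,1)$ put $U=u+\delta$ and
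\[
X=\int G^{p-a}U^{a-p}|\nabla u|^p,\qquad Y=\int G^{-a}U^a|\nabla G|^p .
\]
Both are finite. Test the supersolution $u$ with $G^{p-a}U^{a+1-p}$, and the equation of $G$ with $G^{1-a}U^a$. By H\"older's inequality,
\[
(p-1-a)X\le pX^{1/p'}Y^{1/p},\qquad(1-a)Y\le aY^{1/p'}X^{1/p}+\int_\Om U^a .
\]
The first inequality gives $X^{1/p}\le2p'Y^{1/p}$. Since $a(1+2p')\le\frac12$, the second then gives $Y\le2\int U^a$. The $p$-energy of $G^{1-\kappa}U^\kappa$ is at most $C(X+Y)$. Letting $\delta\to0$, we find that $w\in W_0^{1,p}(\Om)$ and
\begin{equation}\label{recip}
\int|\nabla w|^p\le C\int u^{\kappa p}.
\end{equation}

Next, Poincar\'e's inequality on concentric balls and \eqref{E} give, for $r\in\D$,
\[
\int\fint_{B_{2r}(x)}w\,d\mu(x)\le C\|w\|_1+C\sum_{R\in\D,\,R\ge r}R\Big(\int\fint_{B_{2R}(x)}|\nabla w|^p\,d\mu(x)\Big)^{1/p}\le Cr^{-\ve/p}\|\nabla w\|_p .
\]
Multiply by $r^\ve$ and sum over $r\in\D$. By Lemma \ref{fixed}(iii), $2^{-n}\le C\|\nabla w\|_p$. Now use \eqref{recip}.
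\end{proof}

\begin{lemma}\label{upper}
For a suitable $\ve=\ve(n,p,q)$, the function $u$ of Lemma \ref{fixed} satisfies
\[
\|u\|_2+\|\nabla u\|_q\le C\qquad\text{and}\qquad u\le C\dist(\cdot,E)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $D=\dist(\cdot,S)$ and $\Sigma(r)=\sup_{\{D\ge r\}}u$. Fix $r\in\D$ with $r\ge4\varrho$, and write $\la=\la(r)$. Let $0\le\eta\le1$ vanish on $\{D\le r/4\}$, equal $1$ on $\{D\ge r/2\}$, and satisfy $|\nabla\eta|\le4/r$.

\emph{Step 1: the set $X_r:=\{u>\la G,\ D\le r/2\}$ is small.} The function $v=\min\{G,u/\la\}$ is a supersolution. Testing it with $G-v$ gives
\begin{equation}\label{v}
\|\nabla v\|_p\le\|\nabla G\|_p .
\end{equation}
Since $v\le\la^{-\kappa}w$, Lemma \ref{fixed}(ii) and \eqref{E} give
\begin{equation}\label{half}
\fint_{B_R(x)}(G-v)\ge\frac12\fint_{B_R(x)}G\ge\frac{c_E}2R^\ve\qquad(x\in S,\ R\in\D,\ R\ge r).
\end{equation}
On $X_r$ we have $G-v=0$. So Poincar\'e's inequality yields, for $x\in S$,
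\[
r^{\ve p}|X_r\cap B_r(x)|\le Cr^p\int_{B_r(x)}|\nabla(G-v)|^p .
\]
Summing over a maximal $r/2$-separated subset of $S$ and using \eqref{v}, we get
\begin{equation}\label{X}
|X_r|\le Cr^{p(1-\ve)} .
\end{equation}

\emph{Step 2: a recursive bound for $\Sigma$.} Call $R\in\D$ \emph{good} for $x\in E$ if
\[
\fint_{B_R(x)}G\ge\frac1{4C_1}\sup_{B_R(x)}G,
\]
with $C_1$ from \eqref{sup}. If $R\le c_ER^\ve$ and $R$ is not good, then \eqref{sup} and \eqref{E} give $\sup_{B_{R/2}(x)}G\le\frac12\sup_{B_R(x)}G$. By \eqref{E} again, at most $\ve\log_2(1/r)+C$ radii $R\ge r$ fail to be good for $x$.

For $R\ge r$ let $\T_R$ be the set of $x\in S$ for which $R$ is good, and for $R<r$ let $\T_R=\emptyset$. Put $\rho=\sum_R\psi_R$, with $\psi_R$ as in \eqref{psi}. Then
\begin{equation}\label{rho}
\rho\ge\tfrac12\log_2(1/r)-C\ \text{ on }\{D\le r\},\qquad\rho\le\log_2(1/R)+C\ \text{ on }\{D\ge R/2\},\ R\in\D .
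\end{equation}
Let $u_\la=(u-\la)_+$. It vanishes wherever $G-v>0$. If $x\in\T_R$, then \eqref{half} shows that this happens on at least the fraction $1/(8C_1)$ of $B_R(x)$. So Lemma \ref{hardy}, with $s=l=1$, applies to $u_\la\varphi$ for every Lipschitz function $\varphi$. It gives
\[
\|u_\la\varphi\nabla\rho\|_p\le C(n,p)\|\nabla(u_\la\varphi)\|_p .
\]
Take $\varphi=2^{-\tau\rho}\eta$. Testing the equation with $u_\la\varphi^p$, we obtain
\[
\|\nabla(u_\la\varphi)\|_p\le C(p)\|u_\la\nabla\varphi\|_p\le C(n,p)\,\tau\|\nabla(u_\la\varphi)\|_p+C\|u_\la2^{-\tau\rho}\nabla\eta\|_p .
\]
Fix $\tau=\tau(n,p)\in(0,1)$ so that the first term can be absorbed. The function in the last norm vanishes outside $X_r\cap\{D\ge r/4\}$. By \eqref{X} and \eqref{rho},
\[
\|u_\la\varphi\|_p\le C\|\nabla(u_\la\varphi)\|_p\le Cr^{\tau/2-\ve}\,\Sigma(r/4).
\]
Let $R\in\D$, $R\ge r$. In $\{D>R/2\}$ the function $u_\la$ is a subsolution, and $\varphi\ge R^\tau/C$. The local maximum estimate therefore gives, if $\ve\le\tau/4$,
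\begin{equation}\label{rec}
\Sigma(R)\le\la(r)+CR^{-n-1}r^{\tau/4}\,\Sigma(r/4).
\end{equation}

\emph{Step 3: choice of $\ve$ and the pointwise bound.} Put
\begin{equation}\label{eps}
L=\Big\lceil\frac{8(n+2)}\tau\Big\rceil,\qquad b=\min\Big\{\frac\tau8,\frac{p-q}{2p}\Big\},\qquad\ve=\frac{\kappa b}{2L}.
\end{equation}
Then $\ve\le b$ and $\la(R^L)=CR^{-b}$. The numbers $\kappa$ and $\tau$, and hence $\ve$, are locally bounded away from zero for $p\in(q,n]$.

For $R_0\in\D$ let $A=\sup\{R^b\Sigma(R):R\in\D,\ R\le R_0\}$. This is finite because $u$ is bounded. Let $R\le R_0$. If $R^L<4\varrho$, then $\Sigma(R)\le\la(\varrho)\le CR^{-b}$. Otherwise apply \eqref{rec} with $r=R^L$, and use $\Sigma(r/4)\le4Ar^{-\tau/8}$. In both cases
\[
R^b\Sigma(R)\le C+CR_0A,
\]
with $C$ independent of $R_0$. Choosing $R_0$ small gives $A\le C$. Since $D\ge\dist(\cdot,E)$, the pointwise bound follows.

\emph{Step 4: the integral bounds.} Let $4\varrho\le r\le R_0$. Outside $X_r$ we have $u\le\max\{\la,\Sigma(r/2)\}\le Cr^{-b}$. Testing the equation with $(u-\la G)_+\eta^p$ gives
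\[
\int_{\{u>\la G\}}|\nabla u|^p\eta^p\le C\la^p\int|\nabla G|^p+Cr^{-p}\Sigma(r/4)^p|X_r|\le Cr^{-(b+\ve)p}.
\]
Together with \eqref{v}, this shows that $\int_{\Om\setminus X_r}|\nabla u|^p\le Cr^{-(b+\ve)p}$.

For $r<4\varrho$ these bounds for $u$ and $\nabla u$ hold on all of $\Om$. Indeed $u\le\la(\varrho)G$, and the argument for \eqref{v} gives $\|\nabla u\|_p\le\la(\varrho)\|\nabla G\|_p$. By \eqref{X} and Chebyshev's inequality, for all dyadic $r\le R_0$,
\[
|\{u>Cr^{-b}\}|+|\{|\nabla u|>r^{-1-b}\}|\le Cr^{p(1-\ve)} .
\]
By \eqref{eps}, both $2b$ and $q(1+b)$ are less than $p(1-\ve)$. The lemma follows.
\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $C_*$ from Proposition \ref{cutoff}, then $\tau$ from Lemma \ref{cacc}, then $\sigma$ from \eqref{constants}, and finally $\beta_0$ from \eqref{beta0}. These choices are locally uniform in $p>s$.

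First apply Lemma \ref{cacc} to functions $\zeta$ that do not depend on $x\in\Om$. For these $R<\infty$, so $u$ belongs to the stated spaces. By Poincar\'e's inequality, $R$ is then finite for every $\zeta$. A second application of the lemma gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\varrho\to0$ in Lemma \ref{fixed}. By Lemma \ref{upper}, a subsequence converges to some $u\ge0$, weakly in $W_0^{1,q}(\Om)\cap L^2(\Om)$ and strongly in $L^1(\Om)$. By Lemma \ref{lower}, $u\not\equiv0$. Near each compact subset of $\Om$ the approximations are uniformly bounded and eventually $p$-harmonic. Hence $u$ is $p$-harmonic.

The pointwise bound and Caccioppoli's inequality also show that $\eta u\in W_0^{1,p}(\Om)$ for every Lipschitz function $\eta\ge0$ that vanishes near $E$. Suppose that $\nabla u\in L^p(\Om)$. Since $E$ has zero $p$-capacity, there are such functions $0\le\eta_j\le1$ tending to $1$ in $W^{1,p}(B_1)$. It follows that $\min\{u,k\}\in W_0^{1,p}(\Om)$ for every $k$, and so $u\in W_0^{1,p}(\Om)$. A $p$-harmonic function in this space vanishes, which is a contradiction.
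\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The strict inequality in \eqref{D} persists, with the same $s$ and $\ve$, for exponents near $p$. So Theorem \ref{thm1} shows that (a) implies (b) and (d). Considering stationary solutions of the model equation, we see that (b) implies (c) and that (d) implies (e).

Assume (c). If $p>n$, then (a) holds by Lemma \ref{wiener}. If $p\le n$, Theorem \ref{thm2} gives one $\ve>0$ such that $\dim E_{p_k,\ve}\le n-p_k-\ve$ for all large $k$. The right side is less than $n-p$ when $k$ is large. Hence (a) holds with $s=p_k$.

Finally, let $P_m$ be the set of $p>1+\frac1m$ for which (e) holds with $q=p-\frac1m$. Every $p$ satisfying (e) belongs to some $P_m$. If $p\in P_m$ is the limit of a strictly increasing sequence $p_k\in P_m$, then (c) holds with $q=p-\frac1m$, because $W_0^{1,q}(\Om)\subset W_0^{1,p_k-1/m}(\Om)$. A subset of $\R$ has at most countably many points that are isolated from the left. Thus (e) implies (c) for all but countably many $p$. For $p>n$ all five statements hold.
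\end{proof}

We close with the two examples. In both,
\[
\Om=B_1\setminus\Big(\{0\}\cup\bigcup_{j\ge1}K_j\Big),
\]
where $K_j$ is a finite union of closed balls inside $D_j:=B_{2^{-j-2}}(2^{-j}e_1)$. Every boundary point other than $0$ satisfies \eqref{mean} with $b=b(n,s)$. By Lemma \ref{wiener}, $E_{s,\ve}\subset\{0\}$ for small $\ve$.

\begin{example}[The exponent $p$ in Theorem \ref{thm1} is optimal]\label{ex1}
Let $p<n$. Then \eqref{D} holds for every choice of the sets $K_j$. Choose compact sets $C_j\subset D_j$ of finite positive $(n-p)$-dimensional measure. They have zero $p$-capacity and positive $(p+1/j)$-capacity.

If $K_j$ is a sufficiently small neighbourhood of $C_j$, then $\|G_p\|_{W^{1,p+1/j}(D_j)}\ge j$, whatever the other sets $K_i$ are. To see this, suppose that the norms stay bounded along a sequence of neighbourhoods shrinking to $C_j$. A weak limit vanishes $(p+1/j)$-quasi everywhere on $C_j$. On the other hand, $G_p$ dominates the torsion function of $D_j\setminus K_j$. Since $C_j$ has zero $p$-capacity, the limit dominates the torsion function of $D_j$, which is continuous and positive. This is a contradiction.

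With this choice of $K_j$ we have $\nabla G_p\notin L^{p+\beta}(\Om)$ for every $\beta>0$. Yet $G_p$ is a stationary weak solution of \eqref{main} for $\A(x,\xi)=|\xi|^{p-2}\xi+x/n$, which satisfies \eqref{structure} with bounded $\theta$.
\end{example}

\begin{example}[Exceptional exponents occur]\label{ex2}
Let $p=n$. Take a compact set $C\subset B_{1/4}(e_1)$ of Hausdorff dimension zero and positive $n$-capacity; see \cite[Section 5.3]{AH}. Let the sets $2^jK_j$ be neighbourhoods of $C$ that decrease to $C$.

For $s<n$ the set $C$ has zero $s$-capacity. By scaling and subadditivity, $\Theta_s(0,r)\to0$ as $r\to0$. Apply Lemma \ref{harnack} repeatedly to balls centred at $0$. For any given $k_0$, the median of $G_s$ on $B_r$ eventually loses at most a factor $c_0$ when $r$ is divided by $2^{k_0}$. Hence $0\in E_{s,\ve}$ for all $s<n$ and all $\ve$, and (a) fails.

On the other hand, the weight $1/|x|$ satisfies Hardy's inequality on $W_0^{1,q}(\Om)$ for $1<q\le n$. For $q<n$ this is classical. For $q=n$, sum over the annuli $\{2^{-j-1}<|x|<2^{-j+1}\}$ the scale invariant Poincar\'e inequalities for functions vanishing near $2^{-j}C$.

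The set $Z$ of Lemma \ref{first} is contained in $\{0\}$. In place of Lemma \ref{second} use
\[
\tilde\phi_k=\min\big\{1,\big((k|x|)^\tau-k^{-\tau}\big)_+\big\}.
\]
This function vanishes for $|x|\le k^{-2}$ and tends to $1$ for $x\ne0$. Since $\sigma\le\tau/4$, it satisfies in $B_1$
\[
|\nabla\tilde\phi_k|\le\tau|x|^{-1}\tilde\phi_k+k^{-\tau/2}|x|^{\sigma-1}.
\]
So the conclusion of Proposition \ref{cutoff} holds, with $C_*$ depending on $\Om$ but not on $\tau$. By Lemma \ref{cacc}, statement (d) of Theorem \ref{thm3} holds for $p=n$.
\end{example}

\end{document}
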